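# K3 surfaces via spinor genera and almost-primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso showed that arbitrarily many K3 surfaces of Picard number 2 can be derived equivalent and have pairwise non-isometric Néron–Severi lattices. We prove that this happens in Picard number $\rho$ exactly when $2\le\rho\le 11$, and that even the automorphism groups can be made pairwise non-isomorphic exactly when $4\le\rho\le 11$. For every $\rho$ we find all possible numbers of Néron–Severi lattices in one derived equivalence class. For $3\le\rho\le11$ we do this jointly with the number of Fourier–Mukai partners.

## §1. Introduction

The results of this note are stated in (1.5)–(1.7).

**(1.1)** All K3 surfaces are complex and projective. We write $\mathrm{NS}(X)$, $T_X$ and $\rho(X)$ for the Néron–Severi lattice, the transcendental lattice and the Picard number of $X$. Let $\mathrm{FM}(X)$ be the finite set of isomorphism classes of K3 surfaces derived equivalent to $X$, including $X$. By Mukai [Mu] and Orlov [Or], $Y\in \mathrm{FM}(X)$ if and only if $T_Y$ and $T_X$ are Hodge isometric. Put

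- $\mu(X)=|\mathrm{FM}(X)|$;
- $\nu(X)=$ the number of isometry classes of lattices $\mathrm{NS}(Y)$, $Y\in\mathrm{FM}(X)$;
- $\alpha(X)=$ the number of isomorphism classes of abstract groups $\mathrm{Aut}(Y)$, $Y\in\mathrm{FM}(X)$.

For an even lattice $S$, put $S_p=S\otimes\mathbf Z_p$, and let $A_S=S^*/S$ carry its discriminant form. The *genus* of $S$ consists of the lattices isometric to $S$ over $\mathbf R$ and over every $\mathbf Z_p$. The group $C_X$ of Hodge isometries of $T_X$ is cyclic of order at most 66, and equals $\{\pm1\}$ if $\rho(X)$ is odd [Hu, Chapter 3]. It acts on $A_{T_X}\simeq A_{\mathrm{NS}(X)}$. We shall use the counting formula of Hosono, Lian, Oguiso and Yau:

**Theorem (1.2) [HLOY, Theorem 2.3].** *The lattices $\mathrm{NS}(Y)$, $Y\in \mathrm{FM}(X)$, are exactly the lattices $S'$ in the genus of $\mathrm{NS}(X)$. The number of $Y$ with $\mathrm{NS}(Y)\simeq S'$ is $|O(S')\backslash O(A_{S'})/C_X|$.* ∎

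**(1.3)** If $\rho(X)\ge12$, then $\mu(X)=1$ [Mu]. If $\rho(X)=1$, then $\nu(X)=1$ and $\mu(X)$ is a power of 2 [Og, (1.10)]. The main theorem of [Og] says that $\nu$ is unbounded for $\rho=2$. Its proof uses Iwaniec's theorem on almost-primes, and Stellari [St] later gave an elementary one. For $\rho=2$ and prime determinant $-p$, one has $\mu=\nu=(h(p)+1)/2$, where $h(p)$ is the class number of $\mathbf Q(\sqrt p)$ [HLOY, Theorem 3.3]. Hassett and Tschinkel [HT] gave a derived equivalent pair of Picard number 2 in which one automorphism group is finite and the other infinite. These results suggest:

**Question (1.4).** Fix the Picard number.

1. Which values does $\nu$ take?
2. Can arbitrarily many derived equivalent K3 surfaces be told apart by their automorphism groups alone?

We answer both parts for every Picard number.

**Main Theorem (1.5).**

1. *Let $3\le\rho\le11$. The pairs $(\nu(X),\mu(X))$ with $\rho(X)=\rho$ are exactly the pairs $(2^a,2^b)$ with integers $0\le a\le b$.*
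2. *Let $4\le\rho\le11$. Each of these pairs is attained by an $X$ such that, for all $Y,Y'\in\mathrm{FM}(X)$,*
$$\mathrm{Aut}(Y)\simeq\mathrm{Aut}(Y')\iff \mathrm{NS}(Y)\simeq\mathrm{NS}(Y').$$
*In particular, for every $a$ there is an $X$ of Picard number $\rho$ with $\alpha(X)=\nu(X)=\mu(X)=2^a$.*
3. *The function $\alpha$ is bounded on K3 surfaces with $\rho\le3$. If $\rho(X)=3$, then $\alpha(X)\le 8$.*

We do not claim that the constant 8 is optimal. In Picard number 2 there is no restriction on $\nu$:

**Theorem (1.6).** *Let $N$ be a positive integer.*

1. *There is a K3 surface $X$ with $\rho(X)=2$ and $\nu(X)=N$.*
2. *Assume that no Dedekind zeta function vanishes in $\mathrm{Re}\,s>99/100$. Then $X$ can be chosen with $\mu(X)=\nu(X)=N$.*

The assumption in (2) is contained in the main theorem of the recent preprint [Li], which gives the half-plane $\mathrm{Re}\,s>7/8$ for all number fields, following work of OpenAI and of Cureton and Thorner. We have not verified that proof, and no other statement here depends on it.

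Combining (1.3), (1.5) and (1.6)(1) gives:

**Corollary (1.7).** *Let $1\le\rho\le20$.*

1. *A positive integer $N$ equals $\nu(X)$ for some $X$ of Picard number $\rho$ if and only if $N=1$, or $\rho=2$, or $3\le\rho\le11$ and $N$ is a power of 2.*
2. *There are arbitrarily large sets of derived equivalent K3 surfaces of Picard number $\rho$ with pairwise non-isomorphic automorphism groups if and only if $4\le\rho\le11$.* ∎

**(1.8)** Section 2 rests on the theory of spinor genera of Eichler and Kneser, and on its refinement by Miranda and Morrison [MM]. The restriction to powers of 2 is essentially contained there. Creating spinor genera by Jordan components of rank one is also a classical device. In Section 3 we separate arithmetic groups of one genus by rigidity, as Vignéras did in [Vi]. Section 4 adapts Kneser's half-genus argument [Kn].

Section 5 uses the methods of Gupta–Murty [GM], Heath-Brown [HB] and Hooley [Ho] for Artin's conjecture. See [Po] for an earlier application of such methods to real quadratic orders. The sieve leaves exceptional fields, which vary with the arithmetic progression. The combinatorial Lemma (5.6) overcomes this.

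## §2. Proof of (1.5)(1)

**Lemma (2.1).** *Let $S$ be an even lattice of signature $(1,\rho-1)$ with $\rho\le11$. There is a K3 surface $X$ with $\mathrm{NS}(X)\simeq S$ and $C_X=\{\pm1\}$.*

*Proof.* Since $\rho\le 22/2$, the lattice $S$ embeds primitively in the K3 lattice [Ni, Theorem 1.12.4]. Let $T$ be its orthogonal complement. The period domain of $T$ is a non-empty open subset of a smooth quadric in $\mathbf P(T\otimes\mathbf C)$. Choose a period outside the countably many proper subspaces given by $t^\perp$, $0\ne t\in T$, and by the eigenspaces of the elements of $O(T)\setminus\{\pm1\}$. Now apply the surjectivity of the period map. ∎

**(2.2)** Let $S$ be an even lattice of signature $(1,\rho-1)$ with $\rho\ge3$. Put $V=S\otimes\mathbf Q$, $V_p=V\otimes\mathbf Q_p$ and $G=O(V)$. Let $\mathbf A$ be the ring of finite adeles and $G_{\mathbf A}=O(V\otimes\mathbf A)$. Set
$$K_p=O(S_p),\qquad K_p^\#=\ker\bigl(K_p\to O(A_{S_p})\bigr),\qquad K=\prod K_p,\qquad K^\#=\prod K_p^\#.$$
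The map $K\to O(A_S)$ is surjective [Ni, 1.9.5 and 1.9.6]. The map $g\mapsto gS$ identifies $G\backslash G_{\mathbf A}/K$ with the set of classes in the genus of $S$.

Let $\theta$ be the spinor norm. It sends the reflection $s_v$ to $(v,v)$ modulo squares. For odd $p$, an element $g\in K_p$ which is unipotent modulo $p$ has $\det g=\theta(g)=1$, because $g^{p^n}\to1$.

Let $\Omega\subset G_{\mathbf A}$ be the subgroup on which all local determinants and spinor norms are trivial. Then $G_{\mathbf A}/\Omega$ has exponent 2. The strong approximation theorem says that $G\cap\Omega$ is dense in $\Omega$ [OM, 104:4].

If $H\subset G_{\mathbf A}$ is an open subgroup, each double coset $GgH$ is closed, and is therefore stable under left multiplication by $\Omega$. So it is a coset of the normal subgroup $G\Omega H$. Thus
$$G\backslash G_{\mathbf A}/H=\mathcal G(H):=G_{\mathbf A}/G\Omega H$$
is an elementary abelian 2-group.

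**Lemma (2.3).** *Let $S=\mathrm{NS}(X)$ have rank at least 3. Then $\nu(X)=|\mathcal G(K)|$, and $\mu(X)=|\mathcal G(H)|$ for some $K^\#\subset H\subset K$. If $C_X=\{\pm1\}$, then $\mu(X)=|\mathcal G(K^\#)|$.*

*Proof.* The first formula follows from (1.2). Let $H\subset K$ be the preimage of the image of $C_X$ in $O(A_S)$. The fibre of $G\backslash G_{\mathbf A}/H\to G\backslash G_{\mathbf A}/K$ over $S'=gS$ is
$$(g^{-1}Gg\cap K)\backslash K/H\simeq O(S')\backslash O(A_{S'})/C_X .$$
Now (1.2) gives the second formula. If $C_X=\{\pm1\}$, then $H=\pm K^\#$, and $-1\in G$. ∎

Hence $(\nu,\mu)$ always has the form stated in (1.5)(1). We turn to existence.

**(2.4)** Fix $3\le\rho\le11$ and $0\le a\le b$. Let $U$ be the hyperbolic plane and put
$$L=U(2)\oplus\langle-4\rangle^{\oplus(\rho-3)}\oplus\langle-12\rangle,$$
so that $(x,x)=4(x_1x_2-x_3^2-\dots-x_{\rho-1}^2-3x_\rho^2)$. Choose sets $P\subset P'$ of primes congruent to 1 modulo 24, with $|P|=a$ and $|P'|=b$. For $p\in P'$ the numbers $-1,2,3$ are squares modulo $p$, so $L_p$ has an orthonormal basis $e_1,\dots,e_\rho$.

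Define a sublattice $S\subset L$ of finite index by $S_\ell=L_\ell$ for $\ell\notin P'$ and
$$S_p=\bigoplus_j p^{w_j}\mathbf Z_pe_j,\qquad (w_j)=\begin{cases}(0,1,2,\dots,\rho-1)&p\in P,\\ (0,1,1,\dots,1)&p\in P'\setminus P.\end{cases}$$

**Lemma (2.5).**

1. *For $p\in P'$, the spinor norm is trivial on $K_p^\#$. On $K_p$ it is trivial if $p\in P$, and its values are exactly the unit classes if $p\notin P$.*
2. *For $\ell\notin P'$, every unit is the spinor norm of an element of $K^\#_\ell$ of determinant 1. If also $\ell\ge5$, then $\theta(K_\ell)$ consists of unit classes.*
3. *For every odd $\ell$, the group $K_\ell^\#$ contains an element with $\det=-1$ and $\theta=1$.*

*Proof.* Recall that for odd $p$ the isometries of a unimodular $\mathbf Z_p$-lattice have unit spinor norms. In rank at least 2, every unit is attained in determinant 1 [OM, §92].

(1) Write $g\in K_p$ as a matrix $(g_{ij})$ in the basis $(e_j)$. Both $g$ and ${}^tg=g^{-1}$ preserve $S_p$, so $v_p(g_{ij})\ge|w_i-w_j|$. In particular $g\in O(L_p)$.

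If $p\in P$, then $g$ is congruent modulo $p$ to a diagonal matrix with entries $\pm1$. Such a diagonal matrix is a product of reflections $s_{e_j}$, so $\theta(g)=1$. The same argument applies to $g\in K_p^\#$ for any $p\in P'$, since then $v_p(g_{ij}-\delta_{ij})\ge w_i+w_j$. If $p\notin P$, then $K_p$ contains the orthogonal group of $\langle e_2,\dots,e_\rho\rangle$, which supplies all units.

(2) The map $\mathrm{diag}(u,u^{-1},1,\dots,1)$ of $L_\ell$, with $u\in\mathbf Z_\ell^\times$, has spinor norm $u$. It acts trivially on the discriminant group, also for $\ell=2$. For $\ell\ge5$ the lattice $L_\ell$ is unimodular.

(3) Take $s_{e_1}$ if $\ell\in P'$, and the reflection in $(1,1,0,\dots,0)$ otherwise. ∎

**Proposition (2.6).** *We have $\mathcal G(K^\#)\simeq\{\pm1\}^{P'}$ and $\mathcal G(K)\simeq\{\pm1\}^{P}$. The subgroup $O(V_2)\subset G_{\mathbf A}$ has trivial image in both.*

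*Proof.* We have $\mathbf A^\times=\mathbf Q_{>0}\times\widehat{\mathbf Z}^\times$. For $g\in G_{\mathbf A}$, write $\theta(g)=ru$ accordingly, modulo squares, and put
$$\psi(g)=\Bigl(\Bigl(\frac{u_p}{p}\Bigr)\Bigr)_{p\in P'}\in\{\pm1\}^{P'}.$$
This is a surjective homomorphism, trivial on $\Omega$. It is trivial on $G$, $O(V_2)$ and $O(V_3)$, because $-1,2,3$ are squares modulo each $p\in P'$. By (2.5), $\psi(K^\#)=1$ and $\psi(K)=\{\pm1\}^{P'\setminus P}$. It remains to prove $\ker\psi\subset G\Omega K^\#$.

Let $\psi(g)=1$. The space $V$ represents every rational number. Multiplying $g$ by at most two rational reflections, we may therefore assume that $r=1$ and $\det g_2=1$. By (2.5), each $K_\ell^\#$ then contains an element with the same determinant and spinor norm as $g_\ell$. Hence $g\in\Omega K^\#$. ∎

Take $X$ as in (2.1) for this lattice $S$. By (2.3) and (2.6), $(\nu(X),\mu(X))=(2^a,2^b)$. This proves (1.5)(1). ∎

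## §3. Proof of (1.5)(2)

**(3.1)** For an even lattice $S'$ of signature $(1,\rho-1)$, put
$$\Delta(S')=\ker\bigl(O(S')\to O(A_{S'})\bigr).$$
This arithmetic group acts discretely and with finite covolume on the hyperbolic space $\mathbf H^{\rho-1}$ of positive lines in $S'\otimes\mathbf R$. The action is faithful unless $-1\in\Delta(S')$.

Suppose that $\mathrm{NS}(Y)=S'$ and $C_Y=\{\pm1\}$. The group of Hodge isometries of $H^2(Y,\mathbf Z)$ is then $\{\pm1\}\times\Delta(S')$, where $\Delta(S')$ acts trivially on $T_Y$. The mirrors $v^\perp$, with $v\in S'$ and $(v,v)=-2$, cut $\mathbf H^{\rho-1}$ into chambers. The group generated by the corresponding reflections $s_v\in\Delta(S')$ permutes the chambers transitively, and one chamber comes from the ample cone. By the global Torelli theorem, *$\mathrm{Aut}(Y)$ is isomorphic to the stabilizer of a chamber in $\Delta(S')$.* In particular it depends only on $S'$.

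Now let $4\le\rho\le11$, and let $S$ and $X$ be those constructed in Section 2. We realize all lattices $S'$ of the genus inside $V$. Their vectors have squares divisible by 4, so there are no mirrors. Hence
$$\mathrm{Aut}(Y)\simeq\Delta(\mathrm{NS}(Y))\qquad\text{for all }Y\in\mathrm{FM}(X).$$
The 3-part of $A_{S'}$ is $\mathbf Z/3$, so $-1\notin\Delta(S')$.

We shall recover $S'$ from $\Delta(S')$. Identify $\bigwedge^2V$ with the skew endomorphisms of $V$ by $(x\wedge y)(z)=(y,z)x-(x,z)y$.

**Lemma (3.2).** *For each odd prime $\ell$, the elements $g-g^{-1}$ with $g\in\Delta(S')$ span $\bigwedge^2S'_\ell$ over $\mathbf Z_\ell$.*

*Proof.* Call their span $M$. Each $g-g^{-1}$ is skew and maps $S'^*$ into $S'$, so $M\subset\bigwedge^2S'_\ell$. The module $M$ is closed. By strong approximation, it therefore contains $g-g^{-1}$ for every $g\in O(S'_\ell)$ which acts trivially on the discriminant group and has $\det g=\theta(g)=1$.

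Let $x,y\in S'_\ell$, and suppose that $\kappa=(x,x)(y,y)-(x,y)^2$ is divisible by $\ell$. The endomorphism $\xi=x\wedge y$ satisfies $\xi^3=-\kappa\xi$. So $g=(1+\xi)(1-\xi)^{-1}$ is an isometry of $S'_\ell$ which is unipotent modulo $\ell$. It acts trivially on the discriminant group, since $g-1=2(1-\xi)^{-1}\xi$. As
$$g-g^{-1}=\frac{4\xi}{1+\kappa},$$
we obtain $\xi\in M$.

By Nakayama's lemma, it now suffices to show that the degenerate planes of $S'/\ell S'$ span $\bigwedge^2(S'/\ell S')$. The form on $S'/\ell S'$ has rank 1 if $\ell\in P'$, and rank at least $\rho-1\ge3$ otherwise.

Take an orthogonal basis $(f_i)$. Either the plane $\langle f_i,f_j\rangle$ is degenerate, or it lies in a non-degenerate space $W=\langle f_i,f_j,f_k\rangle$. The cross product identifies $\bigwedge^2W$ with $W$, and degenerate planes with isotropic lines. These lines span $W$, because a smooth conic over $\mathbf F_\ell$ has three non-collinear points. So $f_i\wedge f_j$ lies in the required span in both cases. ∎

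**(3.3)** Suppose that $\Delta(S')\simeq\Delta(S'')$ for two lattices in the genus of $S$. The Mostow–Prasad rigidity theorem [Pr] says that, for $n\ge3$, isomorphic discrete subgroups of finite covolume in $\mathrm{Isom}(\mathbf H^n)$ are conjugate. Hence some $\gamma\in O(V\otimes\mathbf R)$ conjugates $\pm\Delta(S')$ onto $\pm\Delta(S'')$.

By (3.2), conjugation by $\gamma$ preserves the rational space $\bigwedge^2V$, which generates the algebra $\mathrm{End}_{\mathbf Q}(V)$. By the Skolem–Noether theorem, some real multiple $h$ of $\gamma$ lies in $GL(V)$. Thus $(hx,hy)=c(x,y)$ with $c\in\mathbf Q_{>0}$.

We have $h(x\wedge y)h^{-1}=c^{-1}hx\wedge hy$. So (3.2) gives
$$\textstyle\bigwedge^2(hS'_\ell)=c\bigwedge^2S''_\ell\qquad\text{for all odd }\ell .$$
Let $\ell^{d_1},\dots,\ell^{d_\rho}$ be the elementary divisors of $hS'_\ell$ relative to $S''_\ell$. Then $d_i+d_j=v_\ell(c)$ for all $i\ne j$, so every $d_i$ equals $v_\ell(c)/2$. After multiplying $h$ by a rational number, we may assume that $c\in\{1,2\}$ and that $hS'_\ell=S''_\ell$ for all odd $\ell$.

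Both $S'_3$ and $S''_3$ are isometric to $L_3$. So $h$ induces an automorphism of $A_{L_3}=\mathbf Z/3$ which multiplies its non-degenerate form by $c$. This forces $c=1$, that is, $h\in G$. The lattices $hS'$ and $S''$ now differ by an element of $O(V_2)$. By (2.6) they are isometric.

Thus $\Delta(S')\simeq\Delta(S'')$ implies $S'\simeq S''$. With (3.1), this proves (1.5)(2). ∎

## §4. Proof of (1.5)(3)

**(4.1)** Let $\rho(Y)\le2$. The kernel of $\mathrm{Aut}(Y)\to O(\mathrm{NS}(Y))$ embeds in $C_Y$. The image is trivial or a discrete group of isometries of $\mathbf H^1=\mathbf R$, so it is one of $1$, $\mathbf Z/2$, $\mathbf Z$, $\mathbf Z/2*\mathbf Z/2$. There are only finitely many extensions of these four groups by cyclic groups of order at most 66. Hence $\alpha$ is bounded for $\rho\le2$.

From now on $\rho(X)=3$ and $S=\mathrm{NS}(X)$. Then $C_X=\{\pm1\}$, so $\alpha(X)\le\nu(X)$ by (3.1). We use the notation of (2.2), with a superscript $+$ for subgroups on which all determinants are 1. Since $-1\in K_p$ has determinant $-1$, every class in the genus is represented by $gS$ with $g\in G_{\mathbf A}^+$. Since $V$ is indefinite, $\theta(G^+)=\mathbf Q^\times/\mathbf Q^{\times2}$ [OM, 101:8].

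**Lemma (4.2).** *Suppose that, for some $S'$ in the genus, $\Delta(S')$ has an element $g$ of finite order with $\mathrm{rk}(g-1)\ge2$. Then $\nu(X)\le8$.*

*Proof.* The order of $g$ divides 12. For $p\ge5$, therefore, $S'_p$ is the orthogonal sum of $\ker(g-1)$ and $M=\mathrm{im}(g-1)$, and $g-1$ is invertible on $M$. From $(g-1)M^*\subset M$ we get $M^*=M$. Hence $\theta(K_p^+)$ contains all units for $p\ge5$. It follows that $\mathcal G(K)$ is a quotient of $\mathbf Z_2^\times\times\mathbf Z_3^\times$ modulo squares. This group has order 8. ∎

We may therefore assume that no such $S'$ and $g$ exist. Then each $\Delta(S')$ acts faithfully on $\mathbf H^2$, and its non-trivial elements of finite order are reflections $s_v$. For primitive $v$, the reflection $s_v$ lies in $\Delta(S')$ exactly when $(v,v)=\pm2$. Reflections have determinant $-1$, so all finite subgroups have order at most 2.

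Let $k_+(S')$ and $k_-(S')$ be the numbers of $\Delta(S')$-orbits of pairs $\{v,-v\}\subset S'$ of square $2$ and $-2$ respectively.

**Lemma (4.3).** *The area of $\mathbf H^2/\Delta(S')$ is constant on the genus.*

*Proof.* The closure $\overline G$ of $G$ in $G_{\mathbf A}$ contains $\Omega$, so it is normal. For compact open subgroups $H_1\subset H_2$ of $G_{\mathbf A}$, density gives
$$[G\cap H_2:G\cap H_1]=[\overline G\cap H_2:\overline G\cap H_1].$$
Now $\Delta(gS)=G\cap gK^\#g^{-1}$. So the ratio of the areas for $S$ and $gS$ is the factor by which conjugation by $g$ scales Haar measure on $\overline G$. This factor is a homomorphism $G_{\mathbf A}\to\mathbf R_{>0}$. Its image is finite, since the genus has finitely many classes. Hence it is trivial. ∎

**Lemma (4.4).** *Each of $k_+$ and $k_-$ takes at most two values on the genus.*

*Proof.* Fix $n=\pm2$. We may assume that some $v\in V$ has square $n$. If $u\in S'$ has square $n$, then $\Delta(S')$ is generated by $\Delta(S')^+$ and $s_u$. No element of $\Delta(S')^+$ sends $u$ to $-u$, since it would be an involution of the kind excluded above. Thus $2k_\pm(S')$ is the number of $\Delta(S')^+$-orbits of vectors of square $n$ in $S'$.

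By Witt's theorem, $G^+$ is transitive on the vectors of square $n$ in $V$. The stabilizer of $v$ is the commutative group $J=SO(v^\perp)$. Put $H=(K^\#)^+$. For $g\in G^+_{\mathbf A}$, the rule $\gamma^{-1}v\mapsto\gamma g$, with $\gamma\in G^+$, identifies the orbits in $gS$ with
$$J\,\backslash\,\{x\in G^+gH\ :\ v\in xS\}\,/\,H .$$
As in (2.2), $G^+gH$ is a coset of the normal subgroup $G^+\Omega H$ of $G^+_{\mathbf A}$. Left multiplication by $t\in J_{\mathbf A}$ therefore maps the displayed set for $g$ bijectively onto the one for $tg$. So $k_\pm(gS)$ depends only on the class of $g$ in $G_{\mathbf A}^+/G^+\Omega J_{\mathbf A}$.

The spinor norms of $J_{\mathbf A}$ are the norms from $(E\otimes\mathbf A)^\times$, where $E$ is the quadratic discriminant algebra of $v^\perp$. Hence $\theta$ embeds this quotient in $\mathbf A^\times/\mathbf Q^\times\mathrm{Nm}\,(E\otimes\mathbf A)^\times$. By class field theory the latter group has order at most 2. ∎

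**(4.5)** The quotient $\mathbf H^2/\Delta(S')$ is a surface of finite type. It has $k_+$ interior cone points of order 2, and $k_-$ geodesic boundary components without corners. The component coming from a mirror $v^\perp$ is a line if $v^\perp$ is isotropic over $\mathbf Q$, and a circle otherwise. By Witt's theorem the alternative depends only on $V$. Put $\delta=1$ if lines occur in the genus, and $\delta=0$ otherwise.

Let $\Sigma$ be the interior of this surface. By (3.1), it is the quotient of a convex open chamber by $\mathrm{Aut}(Y)$, where $\mathrm{NS}(Y)\simeq S'$. So $\mathrm{Aut}(Y)$ is its orbifold fundamental group. The Gauss–Bonnet formula gives the topological Euler number
$$\chi(\Sigma)=-\frac{\mathrm{area}(\Sigma)}{2\pi}+\frac{k_++\delta k_-}{2}.$$

The surface $\Sigma$ is compact exactly when $k_-=0$ and $V$ is anisotropic. If it is not compact, $\mathrm{Aut}(Y)$ is the free product of $k_+$ copies of $\mathbf Z/2$ and a free group of rank $1-\chi(\Sigma)$. If it is compact, $\mathrm{Aut}(Y)$ is determined by $k_+$, $\chi(\Sigma)$ and orientability. By (4.3) and (4.4), there are at most $2\cdot2\cdot2=8$ possibilities. ∎

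## §5. Proof of (1.6)

**(5.1)** Put $B=12$, $R=46$ and $k=1+R^2B=25393$. Fix distinct primes $q_1,\dots,q_k\equiv1\pmod4$ such that $E_i=\mathbf Q(\sqrt{q_i})$ has class number 1. They exist: Kuroda's table [Ku] covers more than $10^5$ primes congruent to 1 modulo 4, and about three quarters of them have class number 1.

The fundamental unit $\epsilon_i$ of $E_i$ has norm $-1$, because $q_i$ is a prime congruent to 1 modulo 4. Let $M=E_1\cdots E_k$. The $\epsilon_i$ are multiplicatively independent, as one sees by applying to a relation the automorphism of $M$ which moves only $\sqrt{q_i}$.

Call a prime $p$ *admissible* if $p\equiv3\pmod4$ and $p$ splits completely in $M$. Fix a prime $\mathfrak p$ of $M$ above it. Let $o_i(p)$ be the order of $\epsilon_i^2$ modulo $\mathfrak p$, and put
$$e_i(p)=\frac{p-1}{2\,o_i(p)}.$$
Both numbers are odd integers. An odd $n$ divides $e_i(p)$ if and only if $p\equiv1\pmod n$ and $\epsilon_i$ is an $n$-th power modulo $\mathfrak p$.

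**Lemma (5.2).** *Fix $i$ and distinct admissible primes $p_1,\dots,p_r$ with $r\ge1$. Put*
$$D=q_i(p_1\cdots p_r)^2,\qquad m=\frac{\prod_j\bigl((p_j-1)/2\bigr)}{\operatorname{lcm}_j o_i(p_j)},\qquad S=\begin{pmatrix}2&1\\1&(1-D)/2\end{pmatrix}.$$
*If $\mathrm{NS}(X)\simeq S$, then $\nu(X)=(m+1)/2$. If $r=1$, then also $\mu(X)=\nu(X)$.*

*Proof.* We drop the index $i$. The unit $\epsilon^n$ lies in the order of conductor $p_1\cdots p_r$ exactly when it is congruent to its conjugate modulo each $\mathfrak p_j$. This means $(-\epsilon^2)^n\equiv1$. The least such $n>0$ is $n=2\operatorname{lcm}_jo(p_j)$.

By the class number formula for orders, this order has class number $\prod(p_j-1)/n=2^{r-1}m$. Its units have norm 1, so there are $2^rm$ proper classes of primitive binary forms of discriminant $D$. Since $D$ is odd with $r+1$ distinct prime factors, there are $2^r$ genera (see [Ca, Chapter 14]). The principal genus is thus a group of odd order $m$. Improper equivalence acts on it by inversion. Hence the genus of $S$ has $(m+1)/2$ isometry classes, and (1.2) gives $\nu(X)$.

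Let $r=1$ and $p=p_1$. Let $S'=\begin{pmatrix}2a&b\\b&2c\end{pmatrix}$ lie in the genus. Its entries are coprime, so $A_{S'}\simeq\mathbf Z/qp^2$. Therefore $O(A_{S'})=\{\pm1\}^2$, with one sign at $q$ and one at $p$.

Write $\epsilon^n=(t+u\sqrt D)/2$. The lattice $S'$ has the isometry
$$\begin{pmatrix}(t-bu)/2&-cu\\ au&(t+bu)/2\end{pmatrix}=\frac t2+\frac u2\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}2a&b\\b&2c\end{pmatrix},$$
which acts on $A_{S'}$ as $t/2$. We have $\epsilon^2\equiv-1\pmod{\sqrt q}$, and $n/2=o(p)$ is odd. So $t/2\equiv-1\pmod q$. Also $\epsilon^n\equiv1\pmod{\mathfrak p}$, so $t/2\equiv1\pmod p$. This isometry and $-1$ therefore generate $O(A_{S'})$. By (1.2), $\mu(X)=\nu(X)$. ∎

By (2.1), it remains to attain $m=2N-1$, with $r=1$ for part (2). The next lemma is the counting argument of [GM].

**Lemma (5.3).** *Fix $s\ge1$ and let $2\le z\le x$. The number of admissible $p\le x$ for which some prime $\ell\ge z$ divides $s$ of the numbers $e_1(p),\dots,e_k(p)$ is $O((x/z)^{1+1/s})$.*

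*Proof.* We may fix the $s$ indices. The corresponding units generate a group of order at most $Y=x/z$ modulo $\mathfrak p$. By the pigeonhole principle, $\mathfrak p$ divides $\prod\epsilon_i^{a_i}-1$ for some non-zero vector $(a_i)\in\mathbf Z^s$ with $|a_i|\le Y^{1/s}$. There are $O(Y)$ such algebraic integers. Each is non-zero, and its norm has $O(Y^{1/s})$ prime factors. ∎

**(5.4)** For odd $d\ge1$, let $W_d$ be $4d$ times the product of the primes dividing $dq_1\cdots q_k$. Define an invertible class $a_d$ modulo $W_d$ by

- $a_d\equiv3\pmod 4$;
- $a_d\equiv1+\ell^v\pmod{\ell^{v+1}}$ if $v=v_\ell(d)\ge1$;
- $a_d\equiv-1\pmod{q_i}$ if $q_i\nmid d$.

A prime $p\equiv a_d\pmod{W_d}$ is admissible, by quadratic reciprocity. Moreover $(p-1)/(2d)$ is an integer coprime to $W_d$.

**Lemma (5.5).** *For each odd $d$ there are a set $Z(d)\subset\{1,\dots,k\}$ with $|Z(d)|\le B$, divisors $b_1(d),\dots,b_k(d)$ of $d$, and infinitely many admissible primes $p=2dn+1$ such that:*

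1. *every prime factor of $n$ is at least $p^{2/9}$;*
2. *$o_i(p)=b_i(d)\,n$ for all $i\notin Z(d)$.*

*Proof.* Sift the integers $n=(p-1)/(2d)$, where $p\le x$ and $p\equiv a_d\pmod{W_d}$, by the primes below $x^{2/9}$ not dividing $W_d$. The local density at $\ell$ is $1/(\ell-1)$. The Bombieri–Vinogradov theorem gives level of distribution $x^{0.49}$. Since $0.49/(2/9)>2$, the lower bound of the linear sieve [HR, Chapter 8] leaves $\gg_d x/\log^2x$ primes for which $n$ has no prime factor below $x^{2/9}$. Such an $n$ has at most four prime factors.

Apply (5.3) with $s=4$. After discarding $O(x^{35/36})$ primes, each prime factor of $n$ divides at most three of the $e_i(p)$. So $e_i(p)$ is coprime to $n$ for all but at most 12 indices. For the indices where it is coprime, $e_i(p)\mid d$ and $o_i(p)=(d/e_i(p))\,n$.

There are finitely many possibilities for the exceptional set and for these divisors. One possibility therefore occurs for infinitely many $p$. Put $b_i(d)=1$ for $i\in Z(d)$. ∎

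**Lemma (5.6).** *For every odd $m\ge1$ there are an index $i$ and odd numbers $d_1,\dots,d_r$, $r\ge1$, such that $i\notin Z(d_j)$ for all $j$ and*
$$I:=\frac{d_1\cdots d_r}{\operatorname{lcm}_j b_i(d_j)}=m .$$

*Proof.* Call a prime $\ell\mid m$ *critical* for $i$ if $i\in Z(\ell)$.

*Step 1: reduction to critical primes.* It suffices to arrange that $I\mid m$, and that $v_\ell(I)=v_\ell(m)$ for the critical $\ell$. Indeed, a non-critical $\ell$ may be appended to the list $(d_j)$ repeatedly. Each time $I$ is multiplied by $\ell$ or by 1, and the factor 1 occurs at most once.

*Step 2: a matching.* Put $R_1=\{1,\dots,23\}$ and $R_2=\{24,\dots,46\}$. Consider the pairs $(A,t)$ with $A\subset\{1,\dots,R\}$, $|A|\le B-1$ and $t\in\{1,2\}$. Join $(A,t)$ to each set $A\cup\{s\}$ with $s\in R_t\setminus A$. Every pair has at least $B$ neighbours, and every set has at most $B$. By Hall's marriage theorem we can choose $\sigma(A,t)\in R_t\setminus A$ so that
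$$(A,t)\mapsto A\cup\{\sigma(A,t)\}\quad\text{is injective.}$$

*Step 3: the numbers $d_s$.* A *colouring* is a map $w:\{1,\dots,k\}\to\{0,\dots,R\}$ which takes the value 0 once, at an index $i(w)$, and every other value $RB$ times. For $1\le s\le R$, write $w\sim_sw'$ if $w$ and $w'$ agree after the values 0 and $s$ are identified. Each class of $\sim_s$ has $RB+1$ members, and they have distinct $i(w)$.

If $\ell$ is critical for $i(w)$, put
$$s_t(w,\ell)=\sigma\bigl(w(Z(\ell))\setminus\{0\},\,t\bigr).$$
We define $c_s(w)$ and $d_s(w)=\prod_{w'\sim_sw}c_s(w')$, first for $s\in R_1$ and then for $s\in R_2$.

- For $s\in R_1$, let $c_s(w)$ be the product of the $\ell$-parts of $m$, over the critical $\ell$ with $s_1(w,\ell)=s$.
- For $s\in R_2$, let $c_s(w)$ be the product of the $\ell$-parts of $b_{i(w)}\bigl(d_{s_1(w,\ell)}(w)\bigr)$, over the critical $\ell$ with $s_2(w,\ell)=s$.

The function $d_s$ is constant on each class of $\sim_s$. Hence the proportion of colourings with $i(w)\in Z(d_s(w))$ is at most $B/(RB+1)<1/R$. So there is a $w$ such that $i=i(w)$ lies in none of the sets $Z(d_s(w))$. We take the list $d_1(w),\dots,d_R(w)$.

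*Step 4: verification.* All prime factors of this list divide $m$. Fix $\ell\mid m$. Call $(s,w')$ a *contribution* if $w'\sim_sw$, the prime $\ell$ is critical for $i(w')$, and $s=s_t(w',\ell)$ for some $t$. In that case $s\notin w'(Z(\ell))$, so
$$Z(\ell)\cap w^{-1}\{0,s\}=\{i(w')\}.\tag{$*$}$$
Thus $s$ determines $w'$. This holds for any colouring $w$. It follows that every $d_s$ divides $m$, first for $s\in R_1$ and then for $s\in R_2$.

Suppose $\ell$ is critical for $i$. Then $(*)$ forces $w'=w$. So $\ell$ can divide only $d_{s_1}(w)$ and $d_{s_2}(w)$, where $s_t=s_t(w,\ell)$. Its exponents there are $v_\ell(m)$ and $\beta=v_\ell(b_i(d_{s_1}(w)))$. Its exponent in the least common multiple is also $\beta$. Hence $v_\ell(I)=v_\ell(m)$.

Suppose $\ell$ is not critical for $i$. For a contribution, $i(w')\neq i$, so $w(i(w'))=s$. With $A=w'(Z(\ell))\setminus\{0\}$, equation $(*)$ gives $w(Z(\ell))=A\cup\{\sigma(A,t)\}$. By Step 2, this set determines $(A,t)$, and hence $s$. So there is at most one contribution, and $v_\ell(I)\le v_\ell(m)$. Step 1 completes the proof. ∎

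**(5.7)** We prove (1.6)(1). Apply (5.6) with $m=2N-1$. Choose primes $p_j=2d_jn_j+1$ from (5.5) in turn, each much larger than the preceding ones and than $d_1\cdots d_r$. By (5.5)(1), the $n_j$ are coprime to one another and to $d_1\cdots d_r$. Therefore
$$\frac{\prod_j\bigl((p_j-1)/2\bigr)}{\operatorname{lcm}_jo_i(p_j)}=\frac{\prod_jd_jn_j}{\operatorname{lcm}_j\bigl(b_i(d_j)n_j\bigr)}=m .$$
Now (2.1) and (5.2) give an $X$ with $\rho(X)=2$ and $\nu(X)=N$. ∎

**(5.8)** We prove (1.6)(2). By (5.2), we need one admissible $p$ and one $i$ with $e_i(p)=m=2N-1$. Implied constants below may depend on $m$ and on the $q_i$, but not on $x$, $y$ or $\ell$.

The field $F=M(\zeta_m,\epsilon_1^{1/m},\dots,\epsilon_k^{1/m})$ is Galois over $\mathbf Q$. We take the real $m$-th roots. Complex conjugation fixes them and inverts $\zeta_m$. It therefore acts by inversion on $\mathrm{Gal}(F/M(\zeta_m))$, an abelian group of odd order. So this group consists of commutators, and $M(\zeta_m)$ is the maximal abelian subfield of $F$. The class $a_m$ acts trivially on $M(\zeta_m)\subset\mathbf Q(\zeta_{W_m})$.

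For $y>W_m$, let $\mathcal P_y$ be the set of primes $p$ such that

- $p$ splits completely in $F$ and $p\equiv a_m\pmod{W_m}$;
- $p\not\equiv1\pmod\ell$ for all primes $\ell\le y$ not dividing $W_m$.

The preceding paragraph shows that these conditions are compatible. By the theorems of Chebotarev and Mertens, $\mathcal P_y$ has density at least
$$\frac1{[F:\mathbf Q]\varphi(W_m)}\prod_{3\le\ell\le y}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log y}.$$
For $p\in\mathcal P_y$, every $e_i(p)/m$ is an integer dividing $(p-1)/(2m)$. All prime factors of $(p-1)/(2m)$ exceed $y$.

Consider $p\in\mathcal P_y\cap(x,2x]$ and put $z=x^{1/101}$. If a prime $\ell\in(y,z]$ divides $e_i(p)$, then $p$ splits completely in the Galois field $F'=E_i(\zeta_\ell,\epsilon_i^{1/\ell})$. Since $\epsilon_i$ is not an $\ell$-th power in $E_i$, the degree $n$ of $F'$ satisfies $\ell(\ell-1)\le n\le2\ell^2$. The field is unramified outside $\ell q_i$, so Hensel's bound gives $\log|\mathrm{disc}\,F'|\ll n\log\ell$.

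Apply the explicit formula for $\zeta_{F'}$ with a fixed smooth, non-negative, compactly supported majorant of the interval $[1,2]$, scaled by $x$. The number of non-trivial zeros with ordinate in $[t,t+1]$ is $O(\log|\mathrm{disc}\,F'|+n\log(|t|+2))$; see [IK, Chapter 5]. By assumption their real parts are at most $99/100$. Hence
$$n\log x\cdot\#\{p\in(x,2x]:p\text{ splits completely in }F'\}\ll x+x^{99/100}\,n\log\ell .$$
Sum over $i$ and $\ell$. The number of our primes $p$ for which some $e_i(p)$ has a prime factor in $(y,z]$ is
$$\ll\frac{x}{y\log x}+x^{99/100+1/101}.$$
We discard them. By (5.3) with $s=101$, we may discard $O(x^{10200/10201})$ further primes and assume that each prime $\ell>z$ divides at most 100 of the $e_i(p)$.

If $y$ is fixed large enough and $x\to\infty$, some $p$ remains. The number $(p-1)/(2m)<x$ has at most 100 prime factors above $z$. So $e_i(p)=m$ for all but at most $10^4<k$ indices $i$. This proves (1.6)(2). ∎
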